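\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the rigidity threshold for hypergraph colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ayre and Greenhill located the rigidity threshold for $q$-colourings of a random $k$-uniform hypergraph, where $q,k\geq3$. We give a short, self-contained proof. Contiguity with the planted model is obtained by adding edges one at a time, without small subgraph conditioning. Rigidity of the core is obtained from a first moment bound on the fixed points of the stripping process.

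The proof covers the whole density range stated by Ayre and Greenhill for all but finitely many pairs $(q,k)$. For the remaining pairs it covers every density below the second moment threshold. The original argument cannot go further for those pairs, as an inequality quoted in it can fail.
\end{abstract}

\section{Introduction}

In a typical colouring of a very sparse random hypergraph, almost any vertex can be recoloured by a sequence of small changes. The cavity method predicts that this stops abruptly at an explicit edge density, the \emph{rigidity threshold}~\cite{GDSZ}. Ayre and Greenhill~\cite{AG} confirmed the prediction. Their proof combines small subgraph conditioning, the second moment analyses of~\cite{ACG,DFG}, and a study of flippable sets. We replace each of these by a shorter argument, using only textbook tools: Stirling's formula and the inequalities of Pinsker, Chernoff and Hoeffding.

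A \emph{colouring} of a hypergraph on $[n]=\{1,\dots,n\}$ is a map $\sigma:[n]\to[q]$ under which no edge is monochromatic. Let $\cH$ be a uniformly random simple $k$-uniform hypergraph on $[n]$ with $m=\lfloor cn\rfloor$ edges. In the \emph{random colouring model} $\pi^{\rm rc}$, we condition $\cH$ to be colourable and then choose one of its colourings uniformly at random.

\medskip\noindent\textbf{Notation.}
Throughout, $q,k\geq3$ and $c>0$ are fixed, $n$ is large, and $p=q^{1-k}$. Implicit constants may depend on $q,k,c$. We write w.h.p.\ for ``with probability $1-o(1)$'', and $\ln^+x=\max\{\ln x,0\}$.

\begin{definition}
A vertex $v$ is \emph{$\ell$-frozen} with respect to $\sigma$ if it keeps its colour along every sequence of colourings which starts at $\sigma$ and changes at most $\ell$ vertices in each step.
\end{definition}

For $j\neq\sigma(v)$, an edge is \emph{$(v,j)$-essential} if it consists of $v$ and $k-1$ vertices of colour $j$, which we call its \emph{heads}. The \emph{core} is what remains after repeatedly deleting, with its edges, any vertex $v$ which has no $(v,j)$-essential edge for some $j\neq\sigma(v)$. Let
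\[
\alpha=\frac{ck}{q^{k-1}-1},\qquad
h(\lambda)=\frac{\lambda}{(1-e^{-\lambda})^{(q-1)(k-1)}},\qquad
c_{\rm r}=\frac{q^{k-1}-1}{k}\,\min_{\lambda>0}h(\lambda).
\]
For $c>c_{\rm r}$, let $\lambda$ be the largest solution of $h(\lambda)=\alpha$ and put $\Upsilon=(\lambda/\alpha)^{1/(k-1)}$. For $c<c_{\rm r}$ put $\Upsilon=0$.

One more threshold is needed. Let $\cP$ be the set of non-negative $q\times q$ matrices whose entries sum to $1$. Let $\cD\subseteq\cP$ consist of those with all row and column sums $1/q$, and let $\bar\rho$ have all entries $q^{-2}$. For $\rho\in\cP$ define
\[
D(\rho)=\sum_{i,j}\rho_{ij}\ln(q^2\rho_{ij}),\qquad
E(\rho)=\ln\Big(1+\frac{\sum_{i,j}\rho_{ij}^k-p^2}{(1-p)^2}\Big).
\]
Both are positive except at $\bar\rho$. The \emph{second moment threshold} is $c_2(q,k)=\inf_{\rho\in\cD\setminus\{\bar\rho\}}D(\rho)/E(\rho)$.

\begin{theorem}\label{main}
For each $\epsilon\in(0,1)$ there is a constant $\Lambda_0$ with the following property. Let $q,k\geq3$, and suppose that either
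\begin{enumerate}
\item[\rm(A)] $c<c_2(q,k)$, or
\item[\rm(B)] $k\ln q\geq\Lambda_0$ and $c\leq(q^{k-1}-\frac12)\ln q-(1-\frac1q)\ln2-\epsilon$.
\end{enumerate}
Then there is $\gamma>0$ such that the following hold for $(\cH,\sigma)$ drawn from $\pi^{\rm rc}$.
\begin{enumerate}
\item[\rm(a)] If $c>c_{\rm r}$ then w.h.p.\ the core has $\Upsilon n+o(n)$ vertices, and
\begin{enumerate}
\item[\rm(i)] only $O(1)$ core vertices fail to be $\gamma n$-frozen;
\item[\rm(ii)] only $o(n)$ vertices outside the core are $1$-frozen.
\end{enumerate}
\item[\rm(b)] If $c<c_{\rm r}$ then w.h.p.\ only $o(n)$ vertices are $1$-frozen.
\end{enumerate}
\end{theorem}

As in the proof in~\cite{AG}, the $O(1)$ means bounded in probability: for every $\omega(n)\to\infty$, w.h.p.\ there are at most $\omega(n)$ exceptions.

These are the conclusions of~\cite[Theorem 1.2]{AG}, which is stated for two ranges:
\[
\text{(I) } q\geq3,\ \ c<(q^{k-1}-1)\ln q;\qquad
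\text{(II) } q\geq q_0(k),\ \ c<(q^{k-1}-\tfrac12)\ln q-\ln2-o_q(1).
\]
Range (B) contains (II), on letting $\epsilon\to0$ slowly with $q$. Range (I) is derived in~\cite{AG} from a quoted inequality~\cite[(4.4)]{AG}, which rearranges to exactly
\begin{equation}\label{quoted}
c_2(q,k)\geq(q^{k-1}-1)\ln q.
\end{equation}
So (A) contains (I) whenever that input is valid. However, \eqref{quoted} is not always true. For $q=k=3$, the matrix with diagonal entries $3/10$ and other entries $1/60$ has $D=0.7042\ldots$ and $E=0.08335\ldots$, so $c_2(3,3)<8.45<8\ln3$. (The bound of~\cite{DFG} is smaller than the one quoted; see~\cite[(1.1)]{ACG}.)

We nevertheless recover all of (I) for all but finitely many pairs $(q,k)$. Indeed $\frac12\ln q-(1-\frac1q)\ln2>0.08$ for $q\geq3$, so (B) applies with $\epsilon=0.08$. The only part of the printed statement which we do \emph{not} prove is the window $c_2\leq c<(q^{k-1}-1)\ln q$, for those of the finitely many remaining pairs which violate \eqref{quoted}. The argument of~\cite{AG} does not prove it either.

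The other two theorems of~\cite{AG} are obtained along the way. In the \emph{planted model} $\pi^{\rm pl}$, we choose $\sigma$ uniformly among the maps which colour some simple $k$-uniform hypergraph with $m$ edges, and then choose such a hypergraph uniformly. Let $Z$ be the number of colourings of $\cH$.

\begin{theorem}\label{contig}
Under {\rm(A)} or {\rm(B)}, the difference $\ln Z-\ln\Ex Z$ is bounded in probability. Moreover $\pi^{\rm rc}$ is contiguous with respect to $\pi^{\rm pl}$: if $\pi^{\rm pl}(\mathcal A_n)\to0$ then $\pi^{\rm rc}(\mathcal A_n)\to0$.
\end{theorem}

Section~\ref{outline} reduces Theorem~\ref{contig} to two propositions, which are proved in Section~\ref{sec:contig}. Section~\ref{sec:core} contains the proof of Theorem~\ref{main}.

\section{Related work}

The rigidity threshold was found by Molloy~\cite{M} for graph colouring, and by Molloy and Restrepo~\cite{MR} for a class of Boolean problems. Like those papers and~\cite{AG}, we pass to the planted model, following Achlioptas and Coja-Oghlan~\cite{AC}, and then study a core. Our recolouring of vertices outside the core is the argument of~\cite{AG,MR}. The coupling in Lemma~\ref{strip} is a version of Sellke's construction for epidemics~\cite{Se}; see~\cite{JLTV} for a similar device in bootstrap percolation.

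Bapst, Coja-Oghlan and Efthymiou~\cite{BCE} proved contiguity for graph colourings by small subgraph conditioning, and~\cite{AG} adapts their proof. That method needs short cycle counts and exact asymptotics for two moments. Coja-Oghlan, Kapetanopoulos and M\"uller~\cite{CKM} reach the exact condensation threshold, given by a variational formula, for a general class of problems, using heavier machinery.

We follow instead the approach of Perkins and Xu~\cite{PX} to the symmetric perceptron, which has roots in work of Talagrand and was sharpened by Altschuler~\cite{Al}. Constraints are added one at a time, overlaps are bounded in terms of the current number of solutions, and a Gronwall inequality closes the loop. The extra difficulty here is that a single edge might destroy nearly all colourings. Lemma~\ref{edge} controls this by a three-point correlation.

Bounding the second moment row by row goes back to Achlioptas and Naor~\cite{AN}; Shabanov~\cite{Sh} uses a classification of rows similar to ours. Discarding colourings with large clusters is an idea from~\cite{ACG,CV,CZ}. Lemmas~\ref{entropy} and~\ref{cluster} take the place of the results which~\cite{AG} imports from~\cite{ACG}. Finally, the calculations of Dyer, Frieze and Greenhill~\cite{DFG} give $c_2(q,k)>(q-1)^{k-1}\ln(q-1)$ for all $q,k\geq3$. None of these results is used in our proofs.

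\section{Outline of the contiguity argument}\label{outline}

Let $\cH_t$ have as its edges the first $t$ terms of a sequence of independent uniform elements of $[n]^k$. With probability $e^{-ck(k-1)/2}+o(1)=\Omega(1)$, the hypergraph $\cH_m$ is \emph{simple}: no edge repeats a vertex, and no two edges have the same vertex set. Given this event, $\cH_m$ is distributed as $\cH$.

A random edge is monochromatic under $\sigma$ with probability $p_\sigma=\sum_i(|\sigma^{-1}(i)|/n)^k\geq p$. Call $\sigma$ \emph{balanced} if each colour class has size within $\sqrt n$ of $n/q$. In that case $p_\sigma=p+O(1/n)$. By Chebyshev's inequality at least $q^{n-1}$ maps are balanced. The \emph{overlap} $\rho=\rho(\sigma,\tau)\in\cP$ has entries $|\sigma^{-1}(i)\cap\tau^{-1}(j)|/n$, and we write $\Delta=\|\rho-\bar\rho\|_2^2\leq1$.

Let $S_t$ be the set of balanced colourings of $\cH_t$. For a constant $a>0$, put
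\[
N_t=q^n(1-p)^t,\qquad L_t=\frac{|S_t|}{N_t},\qquad
W_t=\frac1{N_t^2}\sum_{\sigma,\tau\in S_t}e^{an\Delta(\sigma,\tau)}.
\]
Note that $\Ex L_t\leq1$. We need the second moment only up to a constant factor.

\begin{proposition}\label{second}
Under {\rm(A)} or {\rm(B)} there is $a>0$ such that $\Ex\min\{W_t,n^2\}=O(1)$, uniformly for $t\leq m$.
\end{proposition}

\begin{proposition}\label{lower}
If the conclusion of Proposition~\ref{second} holds then $\lim_{\delta\to0}\limsup_{n\to\infty}\Pb[L_m<\delta]=0$.
\end{proposition}

For non-constant $\sigma$, let $\Pb_{\sigma,t}$ be the law of $\cH_t$ given that $\sigma$ is a colouring.

\begin{proof}[Proof of Theorem~\ref{contig}]
Since $\cH_m$ is simple with probability $\Omega(1)$, we have $\Ex Z=O(N_m)$. The first claim now follows from Proposition~\ref{lower} and Markov's inequality. In particular $\cH$ is colourable w.h.p.

When $L_m\geq\delta$, a uniformly random colouring equals any given one with probability at most $1/(\delta N_m)$. Also, each $\sigma$ colours $\cH_m$ with probability at most $(1-p)^m$. Hence every set $\mathcal A$ of pairs satisfies
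\begin{equation}\label{transfer}
\pi^{\rm rc}(\mathcal A)\leq O(1)\Big(\Pb[L_m<\delta]+\frac1{\delta q^n}\sum_\sigma\Pb_{\sigma,m}\big[\cH_m\text{ is simple and }(\cH_m,\sigma)\in\mathcal A\big]\Big).
\end{equation}
The second term in the bracket is at most $\pi^{\rm pl}(\mathcal A)/\delta$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

Our calculations under $\Pb_{\sigma,t}$ will involve only essential edges, whose heads may now repeat. Suppose that each class $V_j=\sigma^{-1}(j)$ has size within $n^{2/3}$ of $n/q$. Under $\Pb_{\sigma,t}$ there are $t$ independent uniform non-monochromatic edges; in the \emph{Poisson model} there are $\Po(t)$ of them. As $k\geq3$, an edge is essential for at most one pair $(v,j)$. So in the Poisson model the numbers $d_{v,j}$ of $(v,j)$-essential edges are independent Poisson variables, with means
\begin{equation}\label{alphaj}
\alpha_j=\frac{tk|V_j|^{k-1}}{n^k(1-p_\sigma)}=\frac tn\cdot\frac{kp}{1-p}+o(1).
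\end{equation}
Given these numbers, all heads are independent and uniform in their classes.

\begin{lemma}\label{poisson}
For $1\leq t\leq m$, an event determined by the multiset of essential edges is at most $O(1)$ times as likely under $\Pb_{\sigma,t}$ as in the Poisson model.
\end{lemma}

\begin{proof}
Let $\nu$ be the probability that an edge is essential. Edges with three colours are not essential, so $1-\nu=\Omega(1)$. Given their number $s$, the essential edges have the same law in both models. The ratio of the two probabilities of the value $s$ is $\Pb[\Po(t(1-\nu))=t-s]/\Pb[\Po(t)=t]$, which is $O(1)$ by Stirling's formula.
\end{proof}

\section{Contiguity}\label{sec:contig}

\subsection{Adding one edge}

Fix $\cH_t$ with $S_t\neq\emptyset$, and let $\av{\cdot}$ denote the average over independent uniform $\sigma,\tau\in S_t$. Let $g$ be the proportion of $S_t$ under which the next edge $(v_1,\dots,v_k)$ is monochromatic. Put $\kappa=(q-1)(q-2)/q^3>0$.

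\begin{lemma}\label{edge}
Over the choice of the next edge,
\[
\Ex g=p+O(1/n),\qquad \Ex(g-p)^2=O(\av\Delta),\qquad \Pb[g>1-\kappa/4]=O(\av{\Delta^{3/2}}).
\]
\end{lemma}

\begin{proof}
First, $\Ex g=\av{p_\sigma}$. This is at least $p$, so $\Ex(g-p)^2\leq\Ex g^2-p^2=\av{\sum_{i,j}\rho_{ij}^k-p^2}$. Taylor expansion at $\bar\rho$, where the linear term vanishes, gives the second claim.

For the third, let $\chi(i)=\mathbf 1_{i=1}-1/q$ and $\Gamma=\av{\chi(\sigma(v_1))\chi(\sigma(v_2))\chi(\sigma(v_3))}$. The set $S_t$ is invariant under permuting the colours, so $\av{\chi(\sigma(v_1))^3}=\frac1q\sum_i\chi(i)^3=\kappa$. Thus $g>1-\kappa/4$ implies $\Gamma\geq\kappa-2(1-g)\geq\kappa/2$. On the other hand,
\[
\Ex\Gamma^2=\Big\langle\Big(\sum_{i,j}\chi(i)\chi(j)\rho_{ij}\Big)^3\Big\rangle\leq\av{\Delta^{3/2}}
\]
by Cauchy--Schwarz, since $\sum_i\chi(i)=0$ and $\sum_i\chi(i)^2\leq1$. Apply Markov's inequality.
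\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $M_t=L_t+n^{-1/2}$. Below, $C$ denotes a constant which may change from line to line. Condition on $\cH_t$, suppose that $L_t>0$, and put $w=L_t/M_t$ and $Y=(g-p)/(1-p)\in[-1,1]$. Then $M_{t+1}/M_t=1-wY$, so
\[
\ln\frac{M_t}{M_{t+1}}\leq\frac{wY}{1-wY}=wY+(wY)^2\frac{M_t}{M_{t+1}}.
\]
If $g\leq1-\kappa/4$ then $M_t/M_{t+1}\leq4/\kappa$. In any case the last term is at most $\sqrt n\,L_t$, because $M_{t+1}\geq n^{-1/2}$. So Lemma~\ref{edge} gives
\[
\Ex\Big[\ln\frac{M_t}{M_{t+1}}\Bigm|\cH_t\Big]\leq C\Big(\frac1n+w\av\Delta+\sqrt n\,L_t\av{\Delta^{3/2}}\Big).
\]
Now $\av{e^{an\Delta}}=W_t/L_t^2$ and $L_t=wM_t$. By Jensen's inequality,
\[
an\,w\av\Delta\leq w\ln W_t+2w\ln(1/w)+2w\ln(1/M_t)\leq W_t+1+2\ln^+(1/M_t).
\]
Since $x^3\leq6e^x$, we also have $\av{\Delta^{3/2}}\leq\av{\Delta^3}^{1/2}\leq Cn^{-3/2}\sqrt{W_t}/L_t$. Therefore
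\[
\Ex\Big[\ln\frac{M_t}{M_{t+1}}\Bigm|\cH_t\Big]\leq\frac Cn\big(1+W_t+\ln^+(1/M_t)\big).
\]
This holds trivially if $L_t=0$. Moreover $n^{-1/2}\leq M_t\leq e^{O(n)}$ for all $t\leq m$, so the left side is always at most $Cn$. We may thus replace $W_t$ by $\min\{W_t,n^2\}$.

Put $u_t=3+\Ex\ln(1/M_t)$. As $\Ex\ln^+M_t\leq\Ex M_t\leq2$, we have $1+\Ex\ln^+(1/M_t)\leq u_t$. Taking expectations above gives
\[
u_{t+1}\leq(1+C/n)\,u_t .
\]
Since $u_0\leq3+\ln q$ and $m\leq cn$, it follows that $\Ex\ln^+(1/M_m)=O(1)$. By Markov's inequality, $\limsup_n\Pb[L_m<\delta]\leq C/\ln(1/\delta)$.
\end{proof}

\subsection{The second moment}

\begin{lemma}\label{laplace}
Let $\cK$ be a closed neighbourhood of $\bar\rho$ in $\cP$, and suppose that $D\geq c'E$ on $\cK\cap\cD$ for some $c'>c$. If $a$ is small enough then the pairs with overlap in $\cK$ contribute $O(1)$ to $\Ex W_t$, uniformly for $t\leq m$.
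\end{lemma}

\begin{proof}
As $\rho\to\bar\rho$ in $\cP$, each of $D$ and $E$ is asymptotic to a positive multiple of $\Delta$. So $D/E$ extends continuously to $\cP$, and is at least $c'$ on $\cK\cap\cD$. By compactness there is $b>0$ such that, for large $n$, we have $cE\leq(1-3b)D$ at every overlap in $\cK$ of two balanced maps. Pinsker's inequality gives $\Delta\leq2D$. Hence for $a\leq b$, every such pair satisfies
\[
\Pb[\sigma,\tau\in S_t]\,e^{an\Delta}
=\Big(1-p_\sigma-p_\tau+\sum_{i,j}\rho_{ij}^k\Big)^te^{an\Delta}
\leq(1-p)^{2t}e^{n(cE+a\Delta)}\leq(1-p)^{2t}e^{(1-b)nD}.
\]
The number of pairs with overlap $\rho$ is a multinomial coefficient, and is at most $q^{2n}e^{-nD}$. There are polynomially many overlaps, so those with an entry below $q^{-2}/2$ contribute $e^{-\Omega(n)}$. For the others, Stirling's formula improves the count by a factor $O(n^{-(q^2-1)/2})$. They therefore contribute $O(n^{-(q^2-1)/2})\sum_\rho e^{-bn\Delta/2}$. This is $O(1)$, as the sum runs over a lattice of dimension $q^2-1$ and mesh $1/n$.
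\end{proof}

Taking $\cK=\cP$ proves Proposition~\ref{second} under (A). The rest of this section deals with (B). Put
\[
\Lambda=k\ln q,\qquad\xi=\Lambda^{-3},\qquad
\cK=\Big\{\rho\in\cP:\ \sum_i\rho_{i\pi(i)}\leq1-\xi/q\text{ for every permutation }\pi\Big\}.
\]
We assume that $\Lambda$ is large in terms of $\epsilon$ alone. Note that $k\leq\Lambda$ and $qp\leq e^{-\Lambda/3}$.

\begin{lemma}\label{entropy}
On $\cK\cap\cD$ we have $D\geq(q^{k-1}\ln q)\,E$.
\end{lemma}

\begin{proof}
The matrix $x_{ij}=q\rho_{ij}$ is doubly stochastic. The convex functions
\[
\phi(x)=x\ln(qx)-x+1/q,\qquad\psi(x)=x^k-q^{-k}-kp(x-1/q)
\]
each have a double zero at $1/q$. Let $J_i=\sum_j\phi(x_{ij})$ and $Q_i=\sum_j\psi(x_{ij})=\sum_jx_{ij}^k-p$, and let $J$ and $Q$ be their sums over $i$. Then $J=qD$ and $q^kE\leq Q/(1-p)^2\leq(1+3p)Q$. So it suffices to prove
\begin{equation}\label{goal}
J\geq(1+3p)\,Q\ln q.
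\end{equation}
Let $\eta=\Lambda^{-1/2}$ and $u=1-\eta$. Call a row \emph{heavy} if it has an entry above $u$, and \emph{light} otherwise.

\smallskip\noindent\emph{Light rows.}
Put $\theta=\psi(u)/\phi(u)$. The function $f=\theta\phi-\psi$ has a double zero at $1/q$, a zero at $u$, and $f'''<0$. By Rolle's theorem, for $0<x\leq u$ there is $\zeta$ with $f(x)=\frac16f'''(\zeta)(x-1/q)^2(x-u)\geq0$. Hence $Q_i\leq\theta J_i$ for every light row. Since $\psi(u)\leq u^k$, $\phi(u)\geq u(\ln q-1.05)$ and $q\geq3$,
\[
\theta\ln q\leq u^{k-1}(1+25/\ln q)\leq\exp\big(-(k-1)\eta+25k\eta^2\big)\leq e^{-k\eta/2}\leq1-\eta.
\]
Thus
\begin{equation}\label{light}
J_i-Q_i\ln q\geq\eta J_i.
\end{equation}

\noindent\emph{Heavy rows.}
Let the largest entry be $1-\delta_i$, so $\delta_i<\eta$. The entropy of the row is at most $\delta_i\ln(eq/\delta_i)$, so $J_i\geq\ln q-\delta_i\ln(eq/\delta_i)$. With $r=\min\{k,\lfloor\Lambda^{1/3}\rfloor\}\geq3$, the binomial theorem gives
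\[
Q_i\leq(1-\delta_i)^r+\delta_i^r\leq1-r\delta_i(1-\delta_i)^{r-1}\leq1-0.9r\delta_i.
\]
Using $\ln y\geq1-1/y$, we obtain
\begin{equation}\label{heavy}
J_i-Q_i\ln q\geq\delta_i\ln(\delta_iq^{0.9r-1}/e)\geq\delta_i-eq^{1-0.9r}\geq\delta_i-\frac{\xi}{2q}.
\end{equation}
The last step holds because $q^{2-0.9r}\leq q^{-r/5}\leq\exp(-\lfloor\Lambda^{1/3}\rfloor/5)$.

\smallskip\noindent\emph{Summing the rows.}
If all rows are light then \eqref{light} gives \eqref{goal}, as $3p\leq\eta$. So suppose that there are $s\geq1$ heavy rows. We have $3pQ\ln q\leq3qp\Lambda\leq\xi/2$. By \eqref{light} and \eqref{heavy}, it remains to show that
\[
\eta\sum_{\rm light}J_i+\sum_{\rm heavy}\delta_i\geq\xi.
\]
We may assume that $\sum\delta_i<\xi$. The $s$ entries above $u$ lie in distinct columns, so $\rho\in\cK$ forces $s<q$. These columns meet the light rows in $s(q-s)\geq2q/3$ entries, whose sum is less than $\xi$. As $\phi(x)\geq(1-1/e)/q-x$, we get $\sum_{\rm light}J_i\geq\frac23(1-1/e)-\xi\geq\frac13$. Finally, $\eta/3\geq\xi$.
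\end{proof}

\subsection{The cluster size}

Let $\mathcal C_t(\sigma)$ be the set of $\tau\in S_t$ which differ from $\sigma$ on fewer than $\xi n/q$ vertices.

\begin{lemma}\label{cluster}
Under {\rm(B)} there is $b>0$ such that $\Pb_{\sigma,t}\big[|\mathcal C_t(\sigma)|>e^{-bn}N_t\big]\leq e^{-bn}$ for all balanced $\sigma$ and all $t\leq m$.
\end{lemma}

\begin{proof}
Let $\beta=(1-1/q)\ln2$. We may assume that $c=(1/p-1/2)\ln q-\beta-\epsilon$. Write $o_\Lambda(1)$ for any term which, for large $n$, is bounded by a function of $\Lambda$ that tends to $0$ as $\Lambda\to\infty$. Define $z\geq0$ by $t/n=c-z/(kp)$. Expanding $\ln(1-p)$ gives
\begin{equation}\label{Nt}
n^{-1}\ln N_t\geq p\,(\beta+\epsilon+o_\Lambda(1))+z/k.
\end{equation}
At most $(eq^2/\xi)^{\xi n/q}\leq e^{n/(2k)}$ maps differ from $\sigma$ on fewer than $\xi n/q$ vertices. This settles the case $z\geq1$.

Let $z<1$. Let $X\geq|\mathcal C_t(\sigma)|$ be the number of these maps under which no essential edge of $\sigma$ is monochromatic. By Lemma~\ref{poisson} we may bound $X$ in the Poisson model, where $\alpha_j=\Lambda-z+o_\Lambda(1)$ by \eqref{alphaj}.

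Suppose that $\tau$ differs from $\sigma$ exactly on $T$, where $|T|<\xi n/q$. For $\tau$ to be counted, each $(v,\tau(v))$-essential edge with $v\in T$ must have a head in $T$. Given $d=(d_{v,j})$, these events are independent, and each has probability at most $k\xi\leq y:=\Lambda^{-2}$. Summing over $\tau$,
\[
\Ex[X\mid d]\leq\prod_v\Big(1+\sum_{j\neq\sigma(v)}y^{d_{v,j}}\Big)\leq\exp\Big(\sum_v\sum_{j\neq\sigma(v)}\ln(1+y^{d_{v,j}})\Big).
\]
The terms of the double sum are independent and lie in $[0,\ln2]$. Each has mean at most
\[
e^{-\alpha_j}(\ln2+e^{\alpha_jy}-1)=q^{-k}e^z(\ln2+o_\Lambda(1)).
\]
So the double sum has mean at most $np(\beta e^z+o_\Lambda(1))$. Since $p\beta(e^z-1)\leq2pz\leq z/k$, this is at most $\ln N_t-\epsilon pn/2$ by \eqref{Nt}. Apply Hoeffding's inequality to the double sum, and then Markov's inequality to $X$, allowing $\epsilon pn/6$ in the exponent each time. We find that $X\leq e^{-\epsilon pn/6}N_t$ with probability $1-e^{-\Omega(n)}$.
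\end{proof}

\begin{proof}[Proof of Proposition~\ref{second} under {\rm(B)}]
As $c<q^{k-1}\ln q$, Lemmas~\ref{laplace} and~\ref{entropy} handle the overlaps in $\cK$. Let $W'$ be the rest of $W_t$. If $\sigma,\tau\in S_t$ have overlap outside $\cK$, then some permutation of the colours takes $\tau$ into $\mathcal C_t(\sigma)$. Let $L'N_t$ be the number of $\sigma\in S_t$ with $|\mathcal C_t(\sigma)|>e^{-bn}N_t$. Using $|\mathcal C_t(\sigma)|\leq|S_t|$ for those $\sigma$, we have
\[
W'\leq q!\,e^{an}L_t\,(e^{-bn}+L').
\]
Lemma~\ref{cluster} gives $\Ex L'\leq e^{-bn}$. So for $a<b$, Cauchy--Schwarz yields
\[
\Ex\min\{W',n^2\}\leq n\,\Ex\sqrt{W'}\leq n\big(2\,q!\,e^{(a-b)n}\big)^{1/2}=o(1).\qedhere
\]
\end{proof}

\section{The rigid core}\label{sec:core}

Assume that $c\neq c_{\rm r}$. Fix $\sigma$ with all class sizes $|V_j|$ within $n^{2/3}$ of $n/q$; all but $o(q^n)$ maps are of this kind. We work in the Poisson model with $t=m$, so $\alpha_j=\alpha+o(1)$. All estimates are uniform in $\sigma$. By Lemma~\ref{poisson} and \eqref{transfer}, a property of the essential edges which holds w.h.p.\ here also holds w.h.p.\ under $\pi^{\rm rc}$.

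\subsection{Emergence of the core}

For $U\subseteq[n]$, let $\Phi(U)$ be the set of vertices $v$ which have, for each $j\neq\sigma(v)$, a $(v,j)$-essential edge with all heads in $U$. The map $\Phi$ is monotone. So the sets
\[
U_0=U,\qquad U_{r+1}=U\cap\Phi(U_r)
\]
decrease to a limit $U_\infty$. When $U=[n]$ we call them $K_r$. Their limit $K$ is the vertex set of the core, and is the largest fixed point of $\Phi$.

Let $x(U)$ be the vector with entries $x_j(U)=|U\cap V_j|/|V_j|$. For fixed $U$, the event $v\in\Phi(U)$ depends only on the edges essential for $v$. For $v\in V_i$ its probability is $F_i(x(U))$, where
\[
F_i(x)=\prod_{j\neq i}\big(1-\exp(-\alpha_jx_j^{k-1})\big).
\]
On the diagonal, $F_i(y,\dots,y)=F(y)+o(1)$ uniformly, where for $y>0$
\[
F(y)=\big(1-e^{-\alpha y^{k-1}}\big)^{q-1}=y\,\big(\alpha/h(\alpha y^{k-1})\big)^{1/(k-1)}.
\]
The function $\lambda h'(\lambda)/h(\lambda)=1-(q-1)(k-1)\lambda/(e^\lambda-1)$ increases strictly from a negative limit to $1$. So $h$ has a unique minimum, beyond which $h'>0$ and $h\to\infty$. Consequently
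\begin{equation}\label{F}
F(y)<y\ \text{ for }\Upsilon<y\leq1;\qquad
F(\Upsilon)=\Upsilon\in(0,1)\ \text{ and }\ F'(\Upsilon)<1\ \text{ if }c>c_{\rm r}.
\end{equation}

The next lemma tracks every round of stripping at once, even after an arbitrary small set has been deleted.

\begin{lemma}\label{strip}
For each $\eta>0$ there is $\gamma>0$ such that w.h.p.\ $|x_i(U_{r+1})-F_i(x(U_r))|\leq\eta$ for all $i\in[q]$, all $r\geq0$ and all $U$ with $|U|\geq(1-2\gamma)n$.
\end{lemma}

\begin{proof}
Fix $U$, and write $f_{i,r}=F_i(x(U_r))$ and $f_{i,-1}=1$. Prescribing $U_0,\dots,U_r$ places a separate condition on the edges essential for each vertex. For $v\in U_r$ the condition is just $v\in\Phi(U_{r-1})$, and there is none if $r=0$. So, given the past, the vertices of $U_r$ survive into $U_{r+1}$ independently, those of colour $i$ with probability $f_{i,r}/f_{i,r-1}$.

A process with the same transition probabilities is obtained as follows. Give the vertices independent uniform marks in $[0,1]$, and let $U_{r+1}$ consist of the $v\in U$ with mark at most $f_{\sigma(v),r}$. Let $G_i$ be the empirical distribution function of the marks in $V_i$. Then $|x_i(U_{r+1})-G_i(f_{i,r})|\leq3q\gamma$ for all $r$.

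By Hoeffding's inequality at finitely many points, and monotonicity, $\max_i\sup_y|G_i(y)-y|\leq\eta/2$ except with probability $e^{-bn}$, where $b=b(\eta,q)>0$. Choose $\gamma$ so that $3q\gamma\leq\eta/2$ and there are at most $e^{bn/2}$ sets $U$, and take a union bound.
\end{proof}

\begin{corollary}\label{size}
For each $\delta>0$ there are constants $r$ and $\gamma>0$ such that w.h.p., for every colour $i$,
\[
x_i(K_r)\leq\Upsilon+\delta,\qquad\text{and}\qquad x_i(U_\infty)\geq\Upsilon-\delta\ \text{ whenever }|U|\geq(1-2\gamma)n.
\]
\end{corollary}

\begin{proof}
We may assume that $\delta$ is small. By \eqref{F}, choose $\eta>0$ so that $F(y)\leq y-3\eta$ on $[\Upsilon+\delta,1]$ and, if $\Upsilon>0$, also $F(\Upsilon-\delta)\geq\Upsilon-\delta+2\eta$. Apply Lemma~\ref{strip}, noting that each $F_i$ is increasing.

As long as $\max_ix_i(K_r)$ exceeds $\Upsilon+\delta$, it falls by at least $\eta$ in each round. So $r=\lceil1/\eta\rceil$ gives the first claim. The second is trivial if $\Upsilon=0$. Otherwise, the bound $\min_ix_i(U_s)\geq\Upsilon-\delta$ holds for $s=0$ when $\gamma$ is small, and passes from $s$ to $s+1$.
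\end{proof}

\subsection{Rigidity in the core}

We count the fixed points of $\Phi$ which lie close to $K$. For $\delta>0$ let
\[
R=\bigcup\big\{K\setminus K':\ \Phi(K')=K'\text{ and }\min\nolimits_ix_i(K')\geq\Upsilon-\delta\big\}.
\]

\begin{lemma}\label{fixed}
If $c>c_{\rm r}$ and $\delta$ is small enough, then $|R|$ is bounded in probability.
\end{lemma}

\begin{proof}
Condition on the whole sequence $K_0,K_1,\dots$. By Corollary~\ref{size} we may assume that all entries of $x=x(K)$ are within $\delta$ of $\Upsilon$. As in Lemma~\ref{strip}, the conditioning treats the vertices separately, and for $v\in K$ it says only that $v\in\Phi(K)$.

Consider a set $K'$ formed by deleting $s_j$ vertices of each colour $j$ from $K$, such that all entries of $x'=x(K')$ are at least $\Upsilon-\delta$. Put $s=\sum_js_j$. The random set $K\setminus\Phi(K')$ contains the vertices of $K$ independently, those of colour $i$ with probability $1-F_i(x')/F_i(x)$. By the mean value theorem its expected size is
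\[
\sum_i|V_i|\frac{x_i}{F_i(x)}\big(F_i(x)-F_i(x')\big)
=\sum_js_j\sum_i\frac{|V_i|}{|V_j|}\,\frac{x_i}{F_i(x)}\,\partial_jF_i(\zeta_i),
\]
for some points $\zeta_i$ between $x'$ and $x$. As $n\to\infty$ and $\delta\to0$, the inner sum tends to $F'(\Upsilon)<1$. So for small $\delta$ the expected size is at most $\theta s$, for a constant $\theta<1$.

Now $K'$ is a fixed point exactly when this random set equals $K\setminus K'$. The law of the random set depends on $K'$ only through $(s_1,\dots,s_q)$. Summing over $K'$, the expected number of fixed points with given $(s_1,\dots,s_q)$ therefore equals the probability that one such random set has $s_j$ vertices of colour $j$ for every $j$. By Chernoff's bound this is at most $(\theta e^{1-\theta})^s$. Since $\theta e^{1-\theta}<1$, the conditional expectation of $|R|$ is at most
\[
\sum_{s\geq1}s\,(s+1)^q\,(\theta e^{1-\theta})^s=O(1).\qedhere
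\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{size} and Lemma~\ref{fixed} concern only essential edges, so they hold under $\pi^{\rm rc}$. As $\delta$ is arbitrary, the corollary gives $|K|=\Upsilon n+o(n)$ w.h.p.

\smallskip\noindent\emph{Part} (a)(i).
Take $\delta$ from Lemma~\ref{fixed} and then $\gamma$ from Corollary~\ref{size}. For a colouring $\tau$, let $T=\{v\in K:\tau(v)\neq\sigma(v)\}$. We claim that w.h.p., for every $\tau$,
\begin{equation}\label{trap}
|T|\leq2\gamma n\quad\Longrightarrow\quad T\subseteq R.
\end{equation}
If $v\in T$ then every $(v,\tau(v))$-essential edge has a recoloured head. Hence $\Phi(K\setminus T)$ is disjoint from $T$. Let $U=[n]\setminus T$. Then $U_\infty\subseteq K\setminus T$, so $\Phi(U_\infty)\subseteq U$, and therefore $U_\infty=U\cap\Phi(U_\infty)=\Phi(U_\infty)$. By Corollary~\ref{size}, this fixed point is one of those defining $R$. Thus $T\subseteq K\setminus U_\infty\subseteq R$, proving \eqref{trap}.

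W.h.p.\ $|R|\leq\gamma n$. Consider a sequence of colourings which starts at $\sigma$ and changes at most $\gamma n$ vertices in each step. If $T\subseteq R$ at one step, then $|T|\leq2\gamma n$ at the next, so $T\subseteq R$ again. Hence every vertex of $K\setminus R$ is $\gamma n$-frozen, and Lemma~\ref{fixed} gives (a)(i).

\smallskip\noindent\emph{Parts} (a)(ii) \emph{and} (b).
Fix any $\delta>0$ and take $r$ from Corollary~\ref{size}, so that w.h.p.\ $|K_r\setminus K|\leq2\delta n$. Call $v$ \emph{clean} if the edges meeting the ball of radius $r$ about $v$ form a hypertree. A vertex which is not clean lies in a connected set of $s=O(1)$ edges covering at most $s(k-1)$ vertices. The expected number of such sets in $\cH$ is $O(1)$, so w.h.p.\ all but $o(n)$ vertices are clean. Since $|K|=o(n)$ in case (b), both parts follow once we show that a clean vertex $v\notin K_r$ is not $1$-frozen.

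The \emph{rank} of $u\notin K$ is the least $s$ with $u\notin K_s$. There is a colour $j(u)\neq\sigma(u)$ such that every $(u,j(u))$-essential edge has a head of lower rank. Select one such head in each of these edges, and call it a \emph{child} of $u$. The edge joining a child to its parent is not essential for the child. So, starting from $v$, each step from parent to child leads away from $v$ in the hypertree, and there are fewer than $r$ consecutive steps.

Give $v$ and each of its descendants the new colour $j(\cdot)$, one vertex at a time, in order of increasing rank. When $u$ is recoloured, the edges containing it are of three kinds.
\begin{itemize}
\item The edge joining $u$ to its parent contains the parent and, as $k\geq3$, an unselected head. These still have their original colours, which differ.
\item A $(u,j(u))$-essential edge contains a child of $u$, whose colour is no longer $j(u)$.
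\item In any other edge, the vertices other than $u$ have their original colours, which are not all $j(u)$.
\end{itemize}
So each step produces a colouring, and the last step changes the colour of $v$.
\end{proof}

\end{document}
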